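\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qa}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_{phy}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\fS}{\mathfrak{f}_S}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\pa}{\partial}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[2-D point defects with singular potential]{A short proof of existence and stability for 2-D point defects with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geng and Wang showed that the $Q$-tensor energy with the Ball--Majumdar potential has monotone radial defect profiles of every degree $k/2$, in a disk and in the plane. They also showed that these profiles are stable for $|k|=1$, and that those in the plane are unstable for $|k|>1$. We give a short proof of all three results. One monotone iteration in a triangle of eigenvalues produces the profile, its monotonicity and its radial stability, for finite and infinite radius alike. Full stability then follows from one positive solution of one cooperative linear system.
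\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In the Landau--de Gennes theory, a nematic liquid crystal is a field with values in the space $\Qa$ of symmetric traceless $3\times3$ matrices. These matrices stand for second moments of orientation densities, so they should belong to
\[
\Qp=\big\{Q\in\Qa:\ \text{all eigenvalues of $Q$ lie in }(-\tfrac13,\tfrac23)\big\}.
\]
The usual quartic bulk potential ignores this restriction. The singular potential of Ball and Majumdar \cite{BM} enforces it, and we use that potential in the Bingham form of \cite{HLW}.

For $B\in\Qa$, let $Z(B)=\int_{\mathbb S^2}e^{B:\mm\mm}\,d\mm$, and let $\langle\cdot\rangle$ be the average with respect to the density $e^{B:\mm\mm}/Z(B)$. Juxtaposed vectors denote tensor products. The map $B\mapsto\langle\mm\mm-\frac13\II\rangle$ is a smooth diffeomorphism from $\Qa$ onto $\Qp$ \cite{BM,LWZ}. With $Q\mapsto B_Q$ denoting its inverse, the potential is
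\[
\fS(Q)=Q:B_Q-\ln Z(B_Q)-\frac\alpha2|Q|^2,\qquad\text{and}\qquad \nabla\fS(Q)=B_Q-\alpha Q .
\]
We always assume $\alpha>7.5$. There is then exactly one $s>0$ for which $s(\nn\nn-\frac13\II)$, $\nn\in\mathbb S^2$, is a critical point of $\fS$; see \cite{FS,LZZ,ZWFW} or Remark \ref{rmk:s2}. This number is denoted by $s_2$, and $s_2<1$.

Let $\BB_R\subset\mathbb R^2$ be the disk of radius $R\in(0,\infty]$ centered at the origin. Critical points of $\int_{\BB_R}\{\frac12|\nabla Q|^2+\fS(Q)\}\,dx$ satisfy
\begin{equation}\label{EL}
\Delta Q=B_Q-\alpha Q .
\end{equation}
Fix $k\in\mathbb Z\setminus\{0\}$. In polar coordinates $(r,\varphi)$, introduce the frame
\[
\nn_1=(\cos\tfrac{k\varphi}2,\sin\tfrac{k\varphi}2,0),\qquad
\nn_2=(-\sin\tfrac{k\varphi}2,\cos\tfrac{k\varphi}2,0),\qquad \nn_3=(0,0,1).
\]
A radial defect of degree $k/2$ is a solution of \eqref{EL} of the form
\[
Q=u(r)F_1+v(r)F_2,\qquad F_1=\nn_1\nn_1-\nn_2\nn_2,\quad F_2=3\nn_3\nn_3-\II,
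\]
which equals $s_2(\nn_1\nn_1-\frac13\II)$ at $r=R$. For $R=\infty$, values at $R$ are limits. Writing $B_Q=f(u,v)F_1+g(u,v)F_2$ and $\Delta_r=\pa_r^2+r^{-1}\pa_r$, one obtains the problem
\begin{equation}\label{BVP}
\left\{
\begin{aligned}
&\Delta_ru-\frac{k^2}{r^2}u=f(u,v)-\alpha u,\qquad \Delta_rv=g(u,v)-\alpha v\qquad\text{in }(0,R),\\
&u(0)=0,\qquad v'(0)=0,\qquad u(R)=\frac{s_2}2,\qquad v(R)=-\frac{s_2}6 .
\end{aligned}\right.
\end{equation}
The second variation of the energy at $Q$ is
\[
I(V)=\int_{\BB_R}\Big\{|\nabla V|^2-\alpha|V|^2+\frac{\delta B}{\delta Q}(V):V\Big\}\,dx,\qquad V\in H_0^1(\BB_R,\Qa).
\]
For radial $\mu,\nu$ with $\mu F_1+\nu F_2\in H^1_0$, put $\CJ(\mu,\nu)=\frac1{2\pi}I(\mu F_1+\nu F_2)$. This is the second variation of the reduced energy
\[
\mathcal E(u,v)=\int_0^R\Big\{(u')^2+3(v')^2+\frac{k^2}{r^2}u^2+\fS(uF_1+vF_2)\Big\}\,r\,dr .
\]
As in \cite{GW}, the term \emph{local minimizer} refers to nonnegativity of the second variation.

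For the quartic potential, Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ2} constructed radial defects and proved their instability in the plane for $|k|>1$. Stability for $|k|=1$ was established in \cite{INSZ3} and \cite{GWZZ}. Geng and Wang \cite{GW} extended these results to $\fS$. Theirs is the only earlier proof for $\fS$ that we know.

\subsection{Main results}
We reprove Theorems 1.1--1.3 of \cite{GW}. The first concerns existence.

\begin{theorem}\label{thm:exist}
Let $\alpha>7.5$, $k\in\mathbb Z\setminus\{0\}$ and $R\in(0,\infty]$. Problem \eqref{BVP} has a solution $(u,v)$, smooth up to $r=0$ and, if $R<\infty$, up to $r=R$, such that $\CJ(\mu,\nu)\ge0$ for all $\mu,\nu\in C_c^\infty(0,R)$ and
\[
u>0,\quad v<0,\quad u'>0,\quad v'<0,\quad u+3v<0\qquad\text{in }(0,R).
\]
\end{theorem}

The other two settle stability.

\begin{theorem}\label{thm:stable}
Let $|k|=1$, and let $(u,v)$ be any solution of \eqref{BVP} with $\CJ\ge0$ that satisfies the inequalities of Theorem \ref{thm:exist}. Then $I(V)\ge0$ for all $V\in H_0^1(\BB_R,\Qa)$. Equality holds exactly when $V=\mu_0(r)F_1+\nu_0(r)F_2$ with $\CJ(\mu_0,\nu_0)=0$.
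\end{theorem}

\begin{theorem}\label{thm:unstable}
Let $|k|>1$ and $R=\infty$. For every solution of \eqref{BVP} there is $V\in C_c^\infty(\mathbb R^2,\Qa)$ with $I(V)<0$.
\end{theorem}

The inequality $u+3v<0$ follows from the others (Remark \ref{rmk:order}). Hence Theorems \ref{thm:stable} and \ref{thm:unstable} also cover the solutions constructed in \cite{GW}.

The argument of \cite{GW} minimizes $\mathcal E$ under the constraint $v\le0$. It must keep the minimizer away from $\pa\Qp$, release the constraint, deduce monotonicity from the second variation, and let $R\to\infty$. Stability is then checked on four families of Fourier blocks, using five integral identities and moment identities obtained by integrating by parts on the sphere. Our proof differs in three ways.
\begin{enumerate}
\item Iterating a linear equation, starting from the boundary value, preserves both a compact triangle in $\Qp$ and monotonicity in $r$. The iterates decrease, and their differences from the limit prove $\CJ\ge0$. This replaces the whole variational construction, and the singularity of $\fS$ plays no role.
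\item The moment identities are read off from frame indifference.
\item In the eigenframe of $Q$, one inequality on the circle handles all nonzero frequencies, both in and out of the plane. What remains is a single cooperative system with an explicit positive solution.
\end{enumerate}

Several tools are borrowed. Monotone iteration, and the principle that it selects stable solutions, are classical \cite{Sa}. The cooperative structure of the profile equations was used in \cite{INSZ3} for the quartic potential; see \cite{AG} for comparison methods in a related vortex problem. Lemma \ref{lem:sign} goes back to \cite{ZWFW} and also appears in \cite{GW}. Lemma \ref{lem:hardy} is a vector form of the Hardy decomposition. Applying that decomposition to the fields generated by translations and rotations is the method of \cite{INSZ1,INSZ3,GWZZ,GW}, which has precedents in Ginzburg--Landau theory \cite{Mi}, as does the passage to norms on circles \cite{LL}. The idea of destabilizing by an out-of-plane perturbation far from the core comes from \cite{INSZ2}.

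\section{Preliminaries on the singular potential and on cooperative systems}

\subsection{The Hessian in the eigenframe}
Consider the orthonormal basis of $\Qa$ given by
\[
E_0=-\frac{F_2}{\sqrt6},\qquad E_1=\frac{F_1}{\sqrt2},\qquad E_l=\frac{\nn_i\nn_j+\nn_j\nn_i}{\sqrt2},
\]
where $l=2,3,4$ corresponds to $(i,j)=(1,2),(1,3),(2,3)$ respectively. We use the unknown $q=(q_0,q_1)=(-\sqrt6\,v,\sqrt2\,u)$, so that $Q=q_0E_0+q_1E_1$. If $\lambda_i$ is the eigenvalue of $Q$ on $\nn_i$, the gaps $\gamma_l=\sqrt2(\lambda_i-\lambda_j)$ are the linear functions
\[
\gamma_2(q)=2q_1,\qquad \gamma_3(q)=\sqrt3\,q_0+q_1,\qquad \gamma_4(q)=\sqrt3\,q_0-q_1 .
\]
Put $W(q)=\fS(Q)$ and $m_i=\mm\cdot\nn_i$. Let $H(q)=(H_{ij})_{0\le i,j\le4}$ be the matrix of $\nabla^2\fS(Q)$ in the basis above. Frame indifference,
\begin{equation}\label{frame}
\nabla\fS(OQO^T)=O\,\nabla\fS(Q)\,O^T\qquad(O\in O(3)),
\end{equation}
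shows that $W$ and $H$ do not depend on $\varphi$. Applied to the reflections $\nn_i\mapsto-\nn_i$, it shows that $B_Q=\beta_0E_0+\beta_1E_1$ for some $\beta_0,\beta_1$.

\begin{lemma}\label{lem:hess}
The matrix $H$ is block diagonal, with the $2\times2$ block $\nabla^2W$ and the three entries $H_{ll}=(2\langle m_i^2m_j^2\rangle)^{-1}-\alpha$. Moreover,
\begin{equation}\label{gap}
\gamma_l(\nabla W(q))=H_{ll}(q)\,\gamma_l(q),\qquad l=2,3,4 .
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $B\mapsto\langle\mm\mm-\frac13\II\rangle$ is the positive definite matrix $C_{ab}=\Cov(E_a:\mm\mm,\,E_b:\mm\mm)$. Thus $H=C^{-1}-\alpha$. The density, $E_0:\mm\mm$ and $E_1:\mm\mm$ are even in each $m_i$, while $E_l:\mm\mm=\sqrt2\,m_im_j$. This gives the block structure and $C_{ll}=2\langle m_i^2m_j^2\rangle$. Rotating in the $(\nn_i,\nn_j)$-plane moves $Q$ with velocity $\gamma_l(q)E_l$ and $\nabla\fS(Q)$ with velocity $\gamma_l(\nabla W)E_l$. So \eqref{gap} is the derivative of \eqref{frame}.
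\end{proof}

\begin{lemma}\label{lem:sign}
If $q_1>0$, then $H_{01}<0$ and $H_{33}<H_{44}$. If $\gamma_4(q)>0$, then $H_{22}<H_{33}$.
\end{lemma}

\begin{proof}
Let $q_1>0$. By \eqref{gap}, $\beta_1=(H_{22}+\alpha)q_1>0$. Write $(m_1,m_2)=\sqrt t\,(\cos\theta,\sin\theta)$, so that
\[
E_0:\mm\mm=\frac{3t-2}{\sqrt6},\qquad E_1:\mm\mm=\frac{t\cos2\theta}{\sqrt2}.
\]
Given $t$, the density of $\theta$ is proportional to $\exp(\beta_1t\cos2\theta/\sqrt2)$. Let $\ell(t)$ be the conditional mean of $\cos2\theta$. Then $\ell(0)=0$, and $\ell'>0$ because $\ell'$ is $\beta_1/\sqrt2$ times the conditional variance. Hence $t\ell(t)$ is positive and strictly increasing for $t>0$, and
\[
C_{01}=\frac{\sqrt3}2\Cov\big(t,\,t\ell(t)\big)>0,\qquad C_{33}-C_{44}=2\big\langle(1-t)\,t\ell(t)\big\rangle>0 .
\]
Inverting $C$ proves the first assertion. We have shown in particular that $\lambda_1>\lambda_2$ implies $\langle m_1^2m_3^2\rangle>\langle m_2^2m_3^2\rangle$. A cyclic permutation of the axes gives the second assertion.
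\end{proof}

\subsection{Critical points in a triangle}
The boundary value in \eqref{BVP} is $q^*=(s_2/\sqrt6,\,s_2/\sqrt2)$. It is a vertex of the compact triangle
\[
K=\{q:\ 0\le q_1\le\sqrt3\,q_0,\ \ q_0\le q_0^*\}=\{\lambda_1\ge\lambda_2\ge\lambda_3\ge-s_2/3\}.
\]
Since $s_2<1$, the corresponding tensors form a compact subset of $\Qp$. Inequalities between vectors are understood componentwise; thus $q\le q^*$ on $K$.

\begin{lemma}\label{lem:crit}
If $q\in K$, $\nabla W(q)=0$ and $H_{11}(q)\ge0$, then $q=q^*$.
\end{lemma}

\begin{proof}
By \eqref{gap}, $H_{ll}\gamma_l=0$ for $l=2,3,4$. Suppose $q_1=0$. The rotation by $\pi/4$ about $\nn_3$ fixes $Q$ and sends $E_1$ to $E_2$, so $H_{11}=H_{22}$. If $q_0=0$, then $H_{22}=\frac{15}2-\alpha<0$. If $q_0>0$, then $\gamma_3=\gamma_4>0$, and Lemma \ref{lem:sign} gives $H_{22}<H_{33}=0$. Both cases contradict $H_{11}\ge0$.

So $q_1>0$. Then $\gamma_3>0$ and $0=H_{33}<H_{44}$, which forces $\gamma_4=0$. Thus $Q=s(\nn_1\nn_1-\frac13\II)$ with $s>0$, and $s=s_2$.
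\end{proof}

\begin{remark}\label{rmk:s2}
The existence and uniqueness of $s_2$ can be checked directly. By \eqref{gap}, tensors $s(\nn_1\nn_1-\frac13\II)$ with $s>0$ correspond to $B=\eta(\nn_1\nn_1-\frac13\II)$ with $\eta>0$. They are critical exactly when $H_{22}=0$, that is, when
\[
\int_0^1(x^2-x^4-\alpha^{-1})\,e^{\eta x^2}dx=0 .
\]
The integrand changes sign twice, so the integral has at most two real zeros $\eta$, by Descartes' rule for Laplace transforms \cite[Part V]{PS}. It is positive at $\eta=0$ and negative for large $|\eta|$. Hence exactly one zero is positive.
\end{remark}

\subsection{A Hardy decomposition}
For a continuous symmetric matrix function $M$ on $(0,R)$, set
\[
\CB_M(\xi)=\int_0^R\big\{|\xi'|^2+M\xi\cdot\xi\big\}\,r\,dr .
\]

\begin{lemma}\label{lem:hardy}
Suppose that $M_{ij}\le0$ for $i\ne j$, and that a $C^2$ vector function $\phi>0$ satisfies $\Delta_r\phi\le M\phi$ in $(0,R)$. Let $\xi$ be Lipschitz with compact support in $(0,R)$, and put $\eta_i=\xi_i/\phi_i$. Then
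\[
\CB_M(\xi)\ge\int_0^R\Big\{\sum_i\phi_i^2(\eta_i')^2+\sum_{i<j}|M_{ij}|\,\phi_i\phi_j(\eta_i-\eta_j)^2\Big\}\,r\,dr\ge0 .
\]
\end{lemma}

\begin{proof}
Integration by parts gives the scalar identity
\begin{equation}\label{ibp}
\int_0^R\big((\phi_i\eta_i)'\big)^2\,r\,dr=\int_0^R\big\{\phi_i^2(\eta_i')^2-\eta_i^2\phi_i\Delta_r\phi_i\big\}\,r\,dr .
\end{equation}
Sum over $i$, use $\Delta_r\phi\le M\phi$, and note that
\[
\sum_{i,j}M_{ij}\phi_i\phi_j(\eta_i\eta_j-\eta_i^2)=-\sum_{i<j}M_{ij}\phi_i\phi_j(\eta_i-\eta_j)^2 .\qedhere
\]
\end{proof}

\section{Existence of the radial profiles}

In this section we prove Theorem \ref{thm:exist}. With $N=\operatorname{diag}(0,k^2)$, the equations in \eqref{BVP} and the form $\CJ$ read
\begin{equation}\label{ODE}
\Delta_rq=r^{-2}Nq+\nabla W(q),\qquad
\CJ(\mu,\nu)=\CB_{\nabla^2W(q)+r^{-2}N}\big(-\sqrt6\,\nu,\sqrt2\,\mu\big).
\end{equation}

\subsection{The iteration}
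Fix $\Lambda>\max_K|H|$ and define
\[
T(q)=\Lambda q-\nabla W(q),\qquad L_m=-\Delta_r+\frac m{r^2}+\Lambda\quad(m\ge0),\qquad Lq=(L_0q_0,\,L_{k^2}q_1).
\]
The system in \eqref{ODE} becomes $Lq=T(q)$. By Lemma \ref{lem:sign} and continuity, all entries of $\nabla T$ are nonnegative on $K$, and they are positive where $q_1>0$. Since $K$ is convex, for $p,\tilde p\in K$ we have
\begin{equation}\label{order}
p\le\tilde p\ \Longrightarrow\ T(p)\le T(\tilde p),\quad\text{strictly in both components if }p_1<\tilde p_1 .
\end{equation}

\begin{lemma}\label{lem:mp}
Let $z\in C^2(0,R)$ be bounded, with $L_mz\ge0$. If $R<\infty$, assume also $\liminf_{r\to R}z(r)\ge0$. Then either $z>0$ in $(0,R)$ or $z\equiv0$.
\end{lemma}

\begin{proof}
The function $b=r^2-\ln r+4/\Lambda$ is positive, satisfies $L_mb>0$, and tends to $+\infty$ at $0$ and at $\infty$. For $\varepsilon>0$, the sum $z+\varepsilon b$ is positive near both ends of $(0,R)$ and has no negative interior minimum. Letting $\varepsilon\to0$ gives $z\ge0$. The strong maximum principle finishes the proof.
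\end{proof}

Let $\mathcal K$ be the class of smooth maps $p:(0,R)\to K$ with $p'\ge0$. For $p\in\mathcal K$, let $\hat P$ be the bounded solution of
\begin{equation}\label{linear}
-\Delta\hat P+\Lambda\hat P=T_0(p)E_0+T_1(p)E_1\quad\text{in }\BB_R,
\end{equation}
with $\hat P=q_0^*E_0+q_1^*E_1$ on $\pa\BB_R$ if $R<\infty$. For $R=\infty$ it is the convolution of the right side with the fundamental solution of $-\Delta+\Lambda$. The right side is bounded independently of $p$. By the linear $W^{2,p}$ estimates \cite[Chapter 9]{GT}, $\hat P$ is therefore bounded in $C^1(\overline{\BB_R})$ independently of $p$. Separation of variables gives $\hat P=\hat p_0(r)E_0+\hat p_1(r)E_1$. Here $\hat p$ is smooth in $(0,R)$, both $\hat p$ and $\hat p'$ are bounded, and $L\hat p=T(p)$.

\begin{lemma}\label{lem:inv}
If $p\in\mathcal K$, then $\hat p\in\mathcal K$ and $\hat p_1<q_1^*$ in $(0,R)$.
\end{lemma}

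\begin{proof}
From $L\hat p=T(p)$, $T(q^*)=\Lambda q^*$ and \eqref{gap} we get the first three identities below. Differentiating $L\hat p=T(p)$ gives the last two.
\begin{align}
L(q^*-\hat p)&=T(q^*)-T(p)+(0,\,k^2q_1^*/r^2),\label{i1}\\
L_{k^2}\,\hat p_1&=(\Lambda-H_{22}(p))\,p_1,\label{i2}\\
L_0\,\gamma_4(\hat p)&=(\Lambda-H_{44}(p))\,\gamma_4(p)+k^2\hat p_1/r^2,\label{i3}\\
L_{k^2+1}\,\hat p_1'&=\nabla T_1(p)\cdot p'+2k^2\hat p_1/r^3,\label{i4}\\
L_1\,\hat p_0'&=\nabla T_0(p)\cdot p'.\label{i5}
\end{align}
Apply Lemma \ref{lem:mp} to these lines in order. The first gives $\hat p\le q^*$ and $\hat p_1<q_1^*$, hence also $\hat p'(R)\ge0$ if $R<\infty$. The next two give $\hat p_1\ge0$ and $\gamma_4(\hat p)\ge0$, so $\hat p$ takes values in $K$. The last two give $\hat p'\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
Set $q^{(0)}\equiv q^*$ and $q^{(n+1)}=\widehat{q^{(n)}}$.

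\medskip
\noindent\textbf{Step 1: Convergence.}
By Lemma \ref{lem:inv}, all iterates lie in $\mathcal K$, with $q^{(1)}\le q^{(0)}$ and $q_1^{(1)}<q_1^{(0)}$. For $n\ge1$,
\[
L(q^{(n)}-q^{(n+1)})=T(q^{(n-1)})-T(q^{(n)}).
\]
By induction, \eqref{order} and Lemma \ref{lem:mp} give $q^{(n)}>q^{(n+1)}$ in $(0,R)$ for all $n\ge1$. So the iterates decrease to a nondecreasing map $q$ with values in $K$.

By the uniform $C^1$ bound, the associated tensors converge locally uniformly on $\overline{\BB_R}$ to the Lipschitz field $Q=q_0E_0+q_1E_1$. Passing to the limit in \eqref{linear}, we see that $Q$ solves \eqref{EL} weakly in all of $\BB_R$, and that $q(R)=q^*$ if $R<\infty$. The values of $Q$ lie in a compact subset of $\Qp$, so elliptic regularity makes $Q$ smooth up to the boundary. Restricting $Q$ to the ray $\varphi=0$ gives the smoothness of $q$. Continuity of $Q$ at the origin forces $q_1(0)=0$. Since $Q:E_0$ is smooth and radial, $q_0'(0)=0$.

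\medskip
\noindent\textbf{Step 2: Radial stability.}
For $n\ge1$, the difference $d=q^{(n)}-q$ is positive. By \eqref{order},
\[
Ld=T(q^{(n-1)})-T(q)\ge T(q^{(n)})-T(q)=\Lambda d-A_nd,\qquad A_n=\int_0^1\nabla^2W(q+td)\,dt .
\]
In other words, $\Delta_rd\le(A_n+r^{-2}N)d$. The off-diagonal entry of $A_n$ is nonpositive, so Lemma \ref{lem:hardy} gives $\CB_{A_n+r^{-2}N}\ge0$ on test functions. As $A_n\to\nabla^2W(q)$ boundedly, we conclude that $\CJ\ge0$.

\medskip
\noindent\textbf{Step 3: The limit at infinity.}
Let $R=\infty$. By monotonicity, $q(r)$ tends to some $\bar q\in K$, and then $(rq')'/r\to\nabla W(\bar q)$ by \eqref{ODE}. Since $q'$ is bounded, $\nabla W(\bar q)=0$. Take $0\not\equiv\chi\in C_c^\infty(1,2)$ and $\mu(r)=\chi(r/\tau)$. Then
\[
0\le\lim_{\tau\to\infty}\tau^{-2}\CJ(\mu,0)=2H_{11}(\bar q)\int_1^2\chi(t)^2\,t\,dt .
\]
Lemma \ref{lem:crit} now gives $\bar q=q^*$.

\medskip
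\noindent\textbf{Step 4: Strict inequalities.}
The identities \eqref{i2}--\eqref{i5} hold with $\hat p=p=q$, and $q_1\not\equiv0$. Lemma \ref{lem:mp} gives, in turn, $q_1>0$, $\gamma_4(q)>0$, $q_1'>0$ and $q_0'>0$ in $(0,R)$. In particular $q_0>0$. Since $\gamma_4(q)=-\sqrt2(u+3v)$, these are the inequalities of the theorem. \qed

\section{Reduction of the second variation}

Let $q$ be a solution of \eqref{BVP}. From now on $H$ and $\gamma_l$ are evaluated at $q(r)$. By \eqref{ODE} and \eqref{gap},
\begin{equation}\label{gapODE}
\Delta_rq_1=H_{22}q_1+\frac{k^2q_1}{r^2},\qquad
\Delta_r\gamma_3=H_{33}\gamma_3+\frac{k^2q_1}{r^2},\qquad
\Delta_r\gamma_4=H_{44}\gamma_4-\frac{k^2q_1}{r^2}.
\end{equation}

Let $V=\sum_{i=0}^4w_iE_i\in C_c^\infty(\BB_R\setminus\{0\},\Qa)$, and let a dot denote $\pa_\varphi$. Since $\dot\nn_1=\frac k2\nn_2$ and $\dot\nn_2=-\frac k2\nn_1$,
\begin{equation}\label{Iw}
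\begin{aligned}
I(V)&=\int_0^R\!\!\int_0^{2\pi}\Big\{|\pa_rw|^2+Hw\cdot w+\frac{|\dot V|^2}{r^2}\Big\}\,d\varphi\,r\,dr,\\
|\dot V|^2&=\dot w_0^2+(\dot w_1-kw_2)^2+(\dot w_2+kw_1)^2+(\dot w_3-\tfrac k2w_4)^2+(\dot w_4+\tfrac k2w_3)^2 .
\end{aligned}
\end{equation}
Under $\varphi\mapsto\varphi+2\pi$, the coefficients $w_0,w_1,w_2$ are unchanged, while $w_3,w_4$ are multiplied by $(-1)^k$. Write $\|y\|^2=\frac1{2\pi}\int_0^{2\pi}|y|^2d\varphi$.

\begin{lemma}\label{lem:circle}
Let $\kappa\in\mathbb R$. Let $y=\sum y_je^{ij\varphi}$ and $z=\sum z_je^{ij\varphi}$ be smooth, where $j$ ranges over $\mathbb Z$ or over $\mathbb Z+\frac12$ and only frequencies $|j|\ge|\kappa|$ occur. Then
\[
\|\dot y-\kappa z\|^2+\|\dot z+\kappa y\|^2\ge2\kappa^2\big(\|y\|-\|z\|\big)^2 .
\]
\end{lemma}

\begin{proof}
The contribution of the frequency $j$ to the left side is at least
\[
(j^2+\kappa^2)(|y_j|^2+|z_j|^2)-4|j\kappa||y_j||z_j|\ge2|j\kappa|(|y_j|-|z_j|)^2\ge2\kappa^2(|y_j|-|z_j|)^2 .
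\]
Sum over $j$ and use the triangle inequality in $\ell^2$.
\end{proof}

Now let $|k|=1$. For $i=0,1,2$, let $\bar w_i(r)$ be the angular mean of $w_i$, and put $\tilde w_i=w_i-\bar w_i$. For $i=3,4$, put $\tilde w_i=w_i$. Define $\mu,\nu$ and $\xi=(\xi_0,\dots,\xi_5)$ by
\begin{equation}\label{xi}
\mu F_1+\nu F_2=\bar w_0E_0+\bar w_1E_1,\qquad \xi=\big(\|\tilde w_0\|,\dots,\|\tilde w_4\|,\ \bar w_2\big).
\end{equation}
Let $M(r)$ be the symmetric $6\times6$ matrix with
\[
M\xi\cdot\xi=\sum_{i,j=0}^4H_{ij}\xi_i\xi_j+H_{22}\xi_5^2+\frac1{r^2}\Big[\xi_0^2+2(\xi_1-\xi_2)^2+\frac12(\xi_3-\xi_4)^2+\xi_5^2\Big].
\]

\begin{proposition}\label{prop:reduce}
If $|k|=1$ and $q_1>0$ in $(0,R)$, then $\frac1{2\pi}I(V)\ge\CJ(\mu,\nu)+\CB_M(\xi)$.
\end{proposition}

\begin{proof}
The coefficients in \eqref{Iw} do not depend on $\varphi$, and they do not couple $w_0,w_1,w_2$ to $w_3,w_4$. So there are no cross terms between $\bar w$ and $\tilde w$. The means contribute exactly $\CJ(\mu,\nu)$ and the terms of $\CB_M$ containing $\xi_5$.

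Consider $\tilde w$. For $i\le4$, the function $\xi_i$ is Lipschitz and $|\xi_i'|\le\|\pa_r\tilde w_i\|$. The only off-diagonal entry of $H$ is $H_{01}<0$. By the Cauchy--Schwarz inequality, the angular mean of $H\tilde w\cdot\tilde w$ is therefore at least $\sum_{i,j\le4}H_{ij}\xi_i\xi_j$. Finally, $\tilde w_0,\tilde w_1,\tilde w_2$ have nonzero integer frequencies, and $\tilde w_3,\tilde w_4$ have half-integer frequencies. Wirtinger's inequality and Lemma \ref{lem:circle}, with $\kappa=k$ and $\kappa=k/2$, bound the three angular contributions below by $\xi_0^2$, $2(\xi_1-\xi_2)^2$ and $\frac12(\xi_3-\xi_4)^2$.
\end{proof}

\section{Stability of the profiles with $|k|=1$}

In this section we prove Theorem \ref{thm:stable}. The profile takes values in $K$, so $H$ is bounded and $I$ is continuous on $H_0^1(\BB_R,\Qa)$. A point has zero capacity in the plane, so $C_c^\infty(\BB_R\setminus\{0\},\Qa)$ is dense in this space.

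\subsection{Nonnegativity}
The nonzero entries of $M$ above the diagonal are $M_{01}=H_{01}$, $M_{12}=-2/r^2$ and $M_{34}=-1/(2r^2)$. All three are negative. The vector
\[
\phi=\big(q_0',\ q_1',\ q_1/r,\ \gamma_3,\ \gamma_4,\ q_1\big)
\]
is positive by hypothesis. Its entries are the amplitudes of the fields obtained by translating and rotating $Q$. Differentiate \eqref{ODE} to get the equations for $\phi_0,\phi_1$. For the other entries use \eqref{gapODE}, together with $\Delta_r(q_1/r)=r^{-1}\Delta_rq_1-2q_1'/r^2+q_1/r^3$ and $\gamma_3-\gamma_4=2q_1$. Since $k^2=1$, the result is
\begin{align*}
\Delta_r\phi_0&=H_{00}\phi_0+H_{01}\phi_1+\frac{\phi_0}{r^2},&
\Delta_r\phi_3&=H_{33}\phi_3+\frac{\phi_3-\phi_4}{2r^2},\\
\Delta_r\phi_1&=H_{01}\phi_0+H_{11}\phi_1+\frac{2(\phi_1-\phi_2)}{r^2},&
\Delta_r\phi_4&=H_{44}\phi_4+\frac{\phi_4-\phi_3}{2r^2},\\
\Delta_r\phi_2&=H_{22}\phi_2+\frac{2(\phi_2-\phi_1)}{r^2},&
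\Delta_r\phi_5&=H_{22}\phi_5+\frac{\phi_5}{r^2}.
\end{align*}
This is exactly $\Delta_r\phi=M\phi$. Lemma \ref{lem:hardy}, Proposition \ref{prop:reduce} and $\CJ\ge0$ give
\begin{equation}\label{final}
I(V)\ge2\pi\,\CB_M(\xi)\ge0\qquad\text{for }V\in C_c^\infty(\BB_R\setminus\{0\},\Qa).
\end{equation}
By density, $I\ge0$ on $H_0^1(\BB_R,\Qa)$.

\subsection{The case of equality}
Let $V\in H_0^1$ satisfy $I(V)=0$, and choose $V^{(n)}\in C_c^\infty(\BB_R\setminus\{0\},\Qa)$ converging to $V$ in $H^1$. Define $\xi^{(n)}$ and $\xi$ by \eqref{xi}. Then $\xi^{(n)}\to\xi$ in $L^2(r\,dr)$, and $\CB_M(\xi^{(n)})\to0$ by \eqref{final}. The lower bound in Lemma \ref{lem:hardy} shows that, in $L^2_{loc}(0,R)$,
\[
(\xi_i^{(n)}/\phi_i)'\to0\quad\text{for all }i,\qquad
\xi_i^{(n)}/\phi_i-\xi_j^{(n)}/\phi_j\to0\quad\text{for }(i,j)=(0,1),(1,2),(3,4).
\]
Hence $\xi_i=c_i\phi_i$ with constants satisfying $c_0=c_1=c_2$ and $c_3=c_4$.

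If $R<\infty$, then $\xi(R)=0$, whereas $\phi_2,\phi_3,\phi_5$ are positive at $R$. If $R=\infty$, then $\xi\in L^2(r\,dr)$, whereas $r\phi_2,\phi_3,\phi_5$ have positive limits at infinity, so that none of $\phi_2,\phi_3,\phi_5$ lies in $L^2(r\,dr)$. In both cases every $c_i$ vanishes. Thus $V=\mu F_1+\nu F_2$, and $2\pi\CJ(\mu,\nu)=I(V)=0$. The converse is immediate from the definition of $\CJ$. \qed

\begin{remark}\label{rmk:order}
Every solution of \eqref{BVP} with $u>0>v$ in $(0,R)$ satisfies $u+3v<0$ there. Indeed, put $P=-\Delta_r+H_{44}$. By \eqref{gapODE} and Lemma \ref{lem:sign},
\[
P\gamma_4=k^2q_1/r^2>0,\qquad 2\sqrt3\,Pq_0=(H_{44}-H_{33})\gamma_3>0 .
\]
The strong maximum principle in the disk gives $q_0(0)>0$. So $z=\gamma_4/q_0$ satisfies $z(0)=\sqrt3$ and $z(R)=0$. Wherever $z\le0$, we have $-r^{-1}(rq_0^2z')'=q_0P\gamma_4-\gamma_4Pq_0>0$. This excludes a nonpositive interior minimum, and so $z>0$ in $(0,R)$.
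\end{remark}

\section{Instability of the profiles with $|k|>1$}

It remains to prove Theorem \ref{thm:unstable}. Put $j=|k|/2-1$. For $\eta\in C_c^\infty(0,\infty)$, take
\[
V=\eta(r)\,\gamma_3(r)\cos(j\varphi)\,E_3 .
\]
Both $\cos j\varphi$ and $E_3$ are multiplied by $(-1)^k$ under $\varphi\mapsto\varphi+2\pi$, so $V\in C_c^\infty(\mathbb R^2,\Qa)$. Since $2j\in\mathbb Z$, we have $\|\pa_\varphi\cos j\varphi\|^2=j^2\|\cos j\varphi\|^2$. Then \eqref{Iw}, \eqref{ibp} and \eqref{gapODE} give
\[
\frac{I(V)}{2\pi\|\cos j\varphi\|^2}=\int_0^\infty\Big\{\gamma_3^2(\eta')^2+\frac{G}{r^2}\,\eta^2\Big\}\,r\,dr,\qquad
G=\Big(j^2+\frac{k^2}4\Big)\gamma_3^2-k^2q_1\gamma_3 .
\]
As $r\to\infty$, we have $\gamma_3\to\sqrt2\,s_2$ and $q_1\to s_2/\sqrt2$. Therefore
\[
G(r)\to2s_2^2\Big(j^2-\frac{k^2}4\Big)=2s_2^2\,(1-|k|)<0 .
\]
Choose $\eta(r)=\chi(\tau^{-1}\ln r)$ with $0\not\equiv\chi\in C_c^\infty(1,2)$. The integral becomes
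\[
\frac1\tau\int_1^2\gamma_3(e^{\tau t})^2\,\chi'(t)^2\,dt+\tau\int_1^2G(e^{\tau t})\,\chi(t)^2\,dt ,
\]
which is negative for large $\tau$. \qed

\begin{thebibliography}{99}

\bibitem{AG} S. Alama and Q. Gao, {\it Symmetric vortices for two-component Ginzburg--Landau systems}, arXiv:1211.5652.

\bibitem{BM} J. M. Ball and A. Majumdar, {\it Nematic liquid crystals: from Maier--Saupe to a continuum theory}, Mol. Cryst. Liq. Cryst., 525 (2010), 1--11.

\bibitem{FS} I. Fatkullin and V. Slastikov, {\it Critical points of the Onsager functional on a sphere}, Nonlinearity, 18 (2005), 2565--2580.

\bibitem{GW} Z. Geng and W. Wang, {\it Point defects in 2-D liquid crystals with singular potential: profiles and stability}, arXiv:1911.11258.

\bibitem{GWZZ} Z. Geng, W. Wang, P. Zhang and Z. Zhang, {\it Stability of half-degree point defect profiles for 2-D nematic liquid crystal}, Discrete Contin. Dyn. Syst., 37 (2017), 6227--6242.

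\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, second ed., Springer, 1983.

\bibitem{HLW} J. Han, Y. Luo, W. Wang, P. Zhang and Z. Zhang, {\it From microscopic theory to macroscopic theory: a systematic study on modeling for liquid crystals}, Arch. Ration. Mech. Anal., 215 (2015), 741--809.

\bibitem{INSZ1} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, {\it Stability of the melting hedgehog in the Landau--de Gennes theory of nematic liquid crystals}, Arch. Ration. Mech. Anal., 215 (2015), 633--673.

\bibitem{INSZ2} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, {\it Instability of point defects in a two-dimensional nematic liquid crystal model}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 33 (2016), 1131--1152.

\bibitem{INSZ3} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, {\it Stability of point defects of degree $\pm\frac12$ in a two-dimensional nematic liquid crystal model}, Calc. Var. Partial Differential Equations, 55 (2016), Art. 119.

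\bibitem{LWZ} S. Li, W. Wang and P. Zhang, {\it Local well-posedness and small Deborah limit of a molecule-based $Q$-tensor system}, Discrete Contin. Dyn. Syst. Ser. B, 20 (2015), 2611--2655.

\bibitem{LL} E. H. Lieb and M. Loss, {\it Symmetry of the Ginzburg--Landau minimizer in a disc}, Math. Res. Lett., 1 (1994), 701--715.

\bibitem{LZZ} H. Liu, H. Zhang and P. Zhang, {\it Axial symmetry and classification of stationary solutions of Doi--Onsager equation on the sphere with Maier--Saupe potential}, Commun. Math. Sci., 3 (2005), 201--218.

\bibitem{Mi} P. Mironescu, {\it On the stability of radial solutions of the Ginzburg--Landau equation}, J. Funct. Anal., 130 (1995), 334--344.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, {\it Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{Sa} D. H. Sattinger, {\it Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J., 21 (1972), 979--1000.

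\bibitem{ZWFW} H. Zhou, H. Wang, M. G. Forest and Q. Wang, {\it A new proof on axisymmetric equilibria of a three-dimensional Smoluchowski equation}, Nonlinearity, 18 (2005), 2815--2825.

\end{thebibliography}
\end{document}
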